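\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\conv}{conv}
\newcommand{\walk}{\mathsf{walk}}
\newcommand{\branching}{\mathsf{branching}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\tLOP}{t_{\mathrm{LOP}}}
\newcommand{\PP}{\textup{P}$^{**}$}

\begin{document}

\title{Traversing 0/1-polytopes by marking positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze [arXiv:2607.17590] recently proved that for every $X\subseteq\{0,1\}^n$, a genlex Hamilton path on the skeleton of $\conv(X)$ can be computed with an amortized number of four linear optimization calls per vertex.
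We give a shorter, self-contained proof.
It uses the recursion of the binary reflected Gray code, in which the second recursive call is made only if the current position has been marked.
Marks are placed after each visit, until the marked positions distinguish the current vertex from all others.
The argument also gives slightly more: the same path is obtained with three calls per vertex, and with weights from $\{-1,+1\}$ instead of $\{-1,0,+1\}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{0/1-polytope} is a polytope of the form $\conv(X)$ with $X\subseteq\{0,1\}^n$.
Its vertex set is~$X$, and its vertices and edges form a graph called the \emph{skeleton}.
When $X$ encodes combinatorial objects, such as the spanning trees or the matchings of a graph, a Hamilton path on the skeleton is a Gray code for these objects.
Naddef and Pulleyblank~\cite{NP84} showed that there is such a path for every~$X$.

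We want to compute one when $X$ is accessible only through an algorithm that minimizes a linear function over~$X$, with some coordinates prescribed.
We denote the running time of that algorithm by~$\tLOP$.
Efficiency is measured by the \emph{amortized delay}, i.e., the overall running time divided by~$|X|$.

\subsection{The algorithms of Merino--M\"utze and Fink et al.}

Merino and M\"utze~\cite{MM24} found a greedy rule that always produces a Hamilton path: change the shortest prefix that leads to an unvisited vertex, and flip as few bits as possible in doing so.
The path is \emph{genlex}, which means that vertices with a common suffix are listed consecutively.
The expensive part is to find the length of the prefix.
They use binary search for this, and spend time $\cO(\tLOP\log n)$ per vertex.

Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze~\cite[Theorem~4]{FHMMM26} achieved amortized delay~$\cO(\tLOP)$.
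Their Algorithm~\PP{} knows at every vertex all prefix lengths that lead to an unvisited vertex.
These `unseen branchings' are found by a recursive search through intervals of positions and are kept on a sorted stack.
The proof follows this stack through the suffix tree of~$X$, reduces the interval search to optimization, and charges four optimization calls to each stack entry.

\subsection{Our results}

We show that there is no need to know the unseen branchings.
It is enough to keep a set of \emph{marked} positions, and to ask one question repeatedly: does another vertex agree with the current one in all marked positions?
If so, we mark the last position in which the two differ.
This test overlooks branchings, but an induction of a few lines (Lemma~\ref{lem:all}) shows that no vertex is lost.

The result is a proof of the $\cO(\tLOP)$ bound (Theorem~\ref{thm:main}) without suffix trees, without the interval search and its reduction, and without a stack invariant.
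It covers every set~$X$, every initial vertex and every tiebreaking rule, and our algorithm uses $\cO(n)$ extra space.
The number of optimization calls drops from $4|X|-3$ to $3|X|-2$, and the weight~0 is no longer required.

Several ingredients are known.
The edge criterion in Lemma~\ref{lem:edge} is from~\cite[Proposition~2.3]{NP84} and~\cite[Lemma~14]{MM24}, and we include a proof.
The path itself and the use of optimization to find a closest vertex are due to Merino and M\"utze.
For independent set polytopes, where no optimization is needed, this path is analyzed by induction on the last bit in~\cite{CHMV26}.
Paying for each discovered branching by a later visit is the idea of Fink et al.
Asking for a second solution and splitting at a position where it differs from the first is the binary partition method~\cite{FM94,Uno97} (see~\cite{Wat26} for a recent application), which by itself gives neither a genlex order nor a path on the skeleton.
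Lastly, comparing strings only at known branching positions is the principle of Morrison's PATRICIA trees~\cite{Mor68}.
Our contribution is the observation that this cheap test suffices to steer the genlex traversal.

\subsection{Outline of this paper}

Section~\ref{sec:algo} contains the algorithm and its correctness proof, and Section~\ref{sec:opt} bounds the delay.
In Section~\ref{sec:compare}, on which nothing else depends, we also deduce the theorem of Fink et al.\ in its literal form, as a statement about Algorithm~\PP{}.

\section{The algorithm}
\label{sec:algo}

\subsection{Preliminaries}

Let $[i,j]:=\{i,\ldots,j\}$, which is empty for $i>j$, and let $[n]:=[1,n]$.
Two strings $x,y\in\{0,1\}^n$ \emph{agree on} a set $M\subseteq[n]$ if $x_i=y_i$ for all $i\in M$.
If $x\neq y$, then $\lambda(x,y)$ denotes the largest~$i$ with $x_i\neq y_i$.
The \emph{Hamming distance} is
\begin{equation}
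\label{eq:dist}
d(x,y):=\sum_{i\in[n]}|y_i-x_i|=\sum_{i\in[n]}(1-2x_i)(y_i-x_i).
\end{equation}
Note that for fixed~$x$, each summand is an affine function of~$y$.

For $x\in X$ we abbreviate $X-x:=X\setminus\{x\}$.
Among the vertices $y\in X-x$ with $\lambda(x,y)=k$, those that minimize $d(x,y)$ form the set~$N(x,k)$.

\begin{lemma}[\cite{NP84,MM24}]
\label{lem:edge}
If $x\in X$ and $y\in N(x,k)$, then $\{x,y\}$ is an edge of~$\conv(X)$.
\end{lemma}

\begin{proof}
Let $Z$ consist of all $z\in X$ that agree with~$x$ wherever $y$ does.
These are the points of~$X$ in a face of the unit cube, so $\conv(Z)$ is a face of~$\conv(X)$.
If $z\in Z$ and $z_k\neq x_k$, then $\lambda(x,z)=k$, and $z$ differs from~$x$ only where $y$ does, so $z=y$ by the minimality of~$d(x,y)$.
Hence the affine function $z\mapsto d(x,z)-d(x,y)\,|z_k-x_k|$ is zero at~$x$ and~$y$, and positive on the rest of~$Z$.
The segment between~$x$ and~$y$ is therefore a face of~$\conv(Z)$, and thus of~$\conv(X)$.
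\end{proof}

\subsection{The algorithm}

There are two global variables, the current vertex~$x$ and the set $M\subseteq[n]$ of marked positions.

\begin{mdframed}[nobreak=true]
\noindent\textbf{Algorithm W} (Traversal by marking positions).
Given an initial vertex $\tx\in X$, set $x\gets\tx$ and $M\gets\emptyset$, and call $\walk(n)$.

\medskip
\noindent\textbf{Function $\walk(k)$.}
\begin{enumerate}[label={\bfseries W\arabic*.},leftmargin=11mm,noitemsep,topsep=3pt]
\item{} [Visit and mark] If $k=0$, do the following and return.
Visit~$x$.
Then, while some $y\in X-x$ agrees with~$x$ on~$M$, pick any such~$y$ and add $\lambda(x,y)$ to~$M$.
\item{} [First subcall] Set $M\gets M\setminus\{k\}$ and call $\walk(k-1)$.
\item{} [Move] If $k\notin M$, return.
Otherwise replace~$x$ by a vertex from~$N(x,k)$.
\item{} [Second subcall] Call $\walk(k-1)$.
\end{enumerate}
\end{mdframed}

The choice from~$N(x,k)$ in step~W3 is made by an arbitrary \emph{tiebreaking rule}.
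The following is immediate from the pseudocode.
\begin{equation}
\label{eq:fixed}
\tag{$*$}
\parbox{0.85\textwidth}{\emph{During a call $\walk(k)$, the bits $x_{k+1},\ldots,x_n$ do not change, and no position larger than~$k$ is removed from~$M$.}}
\end{equation}

The loop in step~W1 terminates, since each round adds a position that was not in~$M$.
The move in step~W3 is always possible.
Indeed, if $k\in M$, then the first subcall has found a vertex~$y$ with $\lambda(x,y)=k$.
By~\eqref{eq:fixed} the bits $x_k,\ldots,x_n$ have not changed since then, so we still have $\lambda(x,y)=k$, and $N(x,k)\neq\emptyset$.

For example, let $X=\{0000,1110,0011\}$ and $\tx=0000$.
After visiting~$0000$, the algorithm may pick $y=1110$ and mark position~3.
No other vertex has third bit~0, so the loop stops, having overlooked that $\lambda(0000,0011)=4$.
Next, $\walk(3)$ moves to~$1110$.
This vertex agrees with~$0011$ on $M=\{3\}$, so position~4 is marked now, in time for $\walk(4)$ to move to~$0011$.
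The next lemma shows that marks never come too late.

\begin{lemma}
\label{lem:all}
If $z\in X$ agrees with~$x$ on $M\cap[k+1,n]$ at the end of a call $\walk(k)$, then $z$ was visited during this call.
\end{lemma}

\begin{proof}
We use induction on~$k$.
For $k=0$, the loop in step~W1 has stopped, so $z=x$.

Let $k\geq 1$.
By~\eqref{eq:fixed}, $z$ agrees with~$x$ on $M\cap[k+1,n]$ also at the end of each subcall $\walk(k-1)$.
If there is only one subcall, then it ends with $k\notin M$.
If there are two, then they have opposite values of~$x_k$, so one of them ends with $x_k=z_k$.
In both cases some subcall ends with $z$ agreeing with~$x$ on $M\cap[k,n]$, and by induction this subcall visited~$z$.
\end{proof}

\begin{theorem}
\label{thm:algo}
For any $X\subseteq\{0,1\}^n$, any $\tx\in X$ and any tiebreaking rule, the vertices visited by Algorithm~\textup{W} form a genlex Hamilton path on the skeleton of~$\conv(X)$ that starts at~$\tx$.
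\end{theorem}

\begin{proof}
By Lemma~\ref{lem:all} with $k=n$, every vertex is visited.
The vertices visited by a call $\walk(k)$ with $k\geq 1$ agree on $[k+1,n]$, and they are listed by one subcall, or by two successive subcalls with opposite values of~$x_k$.
By induction on~$k$, the listing is therefore genlex and has no repetitions.
The same induction shows that in every call, visits and moves alternate, beginning and ending with a visit.
So the first vertex is~$\tx$, and consecutive vertices are adjacent by Lemma~\ref{lem:edge}.
\end{proof}

\section{The reduction to combinatorial optimization}
\label{sec:opt}

As in~\cite{MM24,FHMMM26}, we access~$X$ through \emph{linear optimization with prescription}, for a given \emph{weight set} $W\subseteq\mathbb{R}$.
\begin{enumerate}[label=\fbox{LOP},leftmargin=16mm,topsep=3pt]
\item For $w\in W^n$ and disjoint sets $P_0,P_1\subseteq[n]$, find a minimizer of $w\cdot y$ among all $y\in X$ with $y_i=0$ for $i\in P_0$ and $y_i=1$ for $i\in P_1$, or report that there is no such~$y$.
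\end{enumerate}
As in those papers, running times refer to an implementation in which ties are broken by the solver for this problem, through its choice of a minimizer.

\subsection{Main result}

A solver for the weight set $\{-1,0,+1\}$, as assumed in~\cite{FHMMM26}, clearly satisfies the hypothesis of the following theorem.

\begin{theorem}
\label{thm:main}
Let $X\subseteq\{0,1\}^n$ be such that \textup{LOP} with weight set $\{-1,+1\}$ is solvable in time $\tLOP=\Omega(n)$.
For any $\tx\in X$ and any tiebreaking rule, Algorithm~\textup{W} computes a genlex Hamilton path on the skeleton of~$\conv(X)$ that starts at~$\tx$.
It solves exactly $3|X|-2$ instances of~\textup{LOP}, and its amortized delay is~$\cO(\tLOP)$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:algo}, only the cost remains to be bounded.
By~\eqref{eq:dist}, a vertex closest to~$x$ or farthest from~$x$, subject to prescribed bits, is found by one instance of LOP, with weights $w_i=1-2x_i$ or $w_i=2x_i-1$, respectively.
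For a move in step~W3, we take a closest~$y$ with $y_k=1-x_k$ that agrees with~$x$ on $[k+1,n]$.
For a test of the loop condition in step~W1, we take a farthest~$y$ that agrees with~$x$ on~$M$, and the test succeeds if and only if $y\neq x$.

There are $|X|-1$ moves, and there are $|X|$ failed tests, one for each visit.
A successful test marks some position~$k$, and it does so during a unique call $\walk(k)$.
Such a call unmarks~$k$ at its start and never again.
Hence $k$ gets marked exactly once during the call if its step~W3 makes a move, and not at all otherwise.
So there are as many successful tests as moves, and the total number of instances is $2(|X|-1)+|X|=3|X|-2$.

We store~$M$ as a bit array.
Setting up an instance and processing its answer then takes time~$\cO(n)$, and the remaining work is constant per call of~$\walk$.
Each call contains a visit, and each visit lies within $n+1$ calls, so there are at most $(n+1)|X|$ calls.
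The overall running time is thus $\cO((\tLOP+n)|X|)=\cO(\tLOP|X|)$.
\end{proof}

The recursion has depth~$n$, so the algorithm needs only $\cO(n)$ words of memory in addition to those used by the solver.

\subsection{Comparison to the algorithm of Fink et al.}
\label{sec:compare}

Theorem~4 in~\cite{FHMMM26} is phrased for one particular algorithm, which we now recall.
Algorithm~\PP{} starts with $x=\tx$ and an empty stack, and calls $\branching([1,n])$.
Then it repeats the following: visit~$x$; stop if the stack is empty; pop~$k$; replace~$x$ by a vertex from~$N(x,k)$; call $\branching([1,k-1])$.
The function $\branching([a,b])$ searches for some $y\in X-x$ with $j:=\lambda(x,y)\in[a,b]$.
If it finds one, it calls $\branching([j+1,b])$, pushes~$j$, and calls $\branching([a,j-1])$.

\begin{corollary}[{\cite[Theorem~4]{FHMMM26}}]
With the same initial vertex and the same tiebreaking choices, Algorithm~\PP{} computes the same genlex Hamilton path as Algorithm~\textup{W}.
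If \textup{LOP} with weight set $\{-1,0,+1\}$ is solvable in time $\tLOP=\Omega(n)$, then its amortized delay is~$\cO(\tLOP)$.
\end{corollary}

\begin{proof}
Let $B(x):=\{\lambda(x,y)\mid y\in X-x\}$.
Whether $k\in B(x)$ depends only on $x_k,\ldots,x_n$, so it is not affected by the first subcall of $\walk(k)$.
Step~W3 of $\walk(k)$ makes a move if and only if $k\in B(x)$, since by Lemma~\ref{lem:all} the call visits every~$y$ with $\lambda(x,y)=k$, and its first subcall visits none of them.

By induction on~$|I|$, the call $\branching(I)$ pushes $B(x)\cap I$ in decreasing order.
Suppose that Algorithm~\PP{} is about to visit~$x$, with $B(x)\cap[k]$ pushed in this order onto some stack~$U$.
We claim that it performs the visits and moves of $\walk(k)$, and then reaches its emptiness test with the stack~$U$.
This is clear for $k=0$.
For $k\geq 1$ and $k\notin B(x)$, it is the claim for $k-1$.
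For $k\in B(x)$, apply the claim for $k-1$ twice, once before $k$ is popped and once after the ensuing move and pushes.
The case $k=n$ proves the first statement.

The search in $\branching([a,b])$ needs at most one instance of LOP: maximize the part of the sum~\eqref{eq:dist} with $i\in[a,b]$ over all $y\in X$ that agree with~$x$ on $[b+1,n]$, and check whether the maximum is positive.
There are $|X|-1$ moves, hence $|X|-1$ pushes, and $\branching$ is called once per visit and twice per push.
This gives at most $4|X|-3$ instances and $\cO(n|X|)$ further work.
\end{proof}

\begin{thebibliography}{FHM$^+$26}

\bibitem[CHMV26]{CHMV26}
J.~Cardinal, P.~Herkenrath, T.~M\"utze, and F.~Verciani.
\newblock A simple algorithm for computing Hamilton paths on independent set polytopes.
\newblock arXiv:2609.07304, 2026.

\bibitem[FHM$^+$26]{FHMMM26}
J.~Fink, P.~Hlad\'ik, A.~Merino, O.~Mi\v{c}ka, and T.~M\"utze.
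\newblock Faster and simpler traversal of 0/1-polytopes.
\newblock arXiv:2607.17590, 2026.

\bibitem[FM94]{FM94}
K.~Fukuda and T.~Matsui.
\newblock Finding all the perfect matchings in bipartite graphs.
\newblock {\em Appl. Math. Lett.}, 7(1):15--18, 1994.

\bibitem[MM24]{MM24}
A.~Merino and T.~M\"utze.
\newblock Traversing combinatorial 0/1-polytopes via optimization.
\newblock {\em SIAM J. Comput.}, 53(5):1257--1292, 2024.

\bibitem[Mor68]{Mor68}
D.~R. Morrison.
\newblock PATRICIA---Practical algorithm to retrieve information coded in alphanumeric.
\newblock {\em J. ACM}, 15(4):514--534, 1968.

\bibitem[NP84]{NP84}
D.~J. Naddef and W.~R. Pulleyblank.
\newblock Hamiltonicity in (0-1)-polyhedra.
\newblock {\em J. Combin. Theory Ser. B}, 37(1):41--52, 1984.

\bibitem[Uno97]{Uno97}
T.~Uno.
\newblock Algorithms for enumerating all perfect, maximum and maximal matchings in bipartite graphs.
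\newblock In {\em Algorithms and Computation (ISAAC 1997)}, volume 1350 of {\em Lecture Notes in Comput. Sci.}, pages 92--101. Springer, 1997.

\bibitem[Wat26]{Wat26}
M.~Watanabe.
\newblock Subquadratic-query algorithms for finding another maximum matroid intersection.
\newblock arXiv:2609.18199, 2026.

\end{thebibliography}

\end{document}
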